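# A dichotomy for the modal logics of all positive ∀∃\* frame conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kikot proved a dichotomy for the modal logics of rooted, minimal, conjunctive frame conditions $\forall x\exists\bar y\bigwedge uR_\lambda v$. We prove a dichotomy for all positive ∀∃\* sentences. Either the logic is axiomatised by one canonical formula and has an elementary frame class, or it is not axiomatisable by canonical formulas together with formulas in finitely many variables, and its frame class is not closed under ultrapowers. This answers Kikot's question about Δ-elementarity. Deciding whether the first case holds is coNEXPTIME-complete. With disjunction, the first case includes logics with no generalised Sahlqvist axiomatisation. The dichotomy extends to no further quantifier prefix of positive logic.

## 1. Introduction

Frames have binary relations $R_\lambda$, indexed by a finite set $\Lambda$. For a first-order sentence $\theta$, let $L_\theta$ be the set of modal formulas valid in all models of $\theta$. Let $\operatorname{Fr}L$ be the class of frames validating $L$. A class is *elementary* if one sentence defines it, and *Δ-elementary* if a set of sentences does.

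A *positive ∀∃\* sentence* has the form
$$\theta=\forall x\,\exists y_1\dots\exists y_n\,\psi,$$
where $\psi$ is built from atoms $uR_\lambda v$ and $u=v$ using $\wedge$ and $\vee$.

### Known results

Hughes [11] showed that the logic of $\forall x\exists y\,(xRy\wedge yRy)$ is not finitely axiomatisable and has a non-elementary frame class. Hodkinson and Venema [10] showed that each of its axiomatisations contains infinitely many non-canonical formulas. Related conditions were studied in [2] and [6]. Hodkinson [9] gave a general method for axiomatising logics of elementary classes.

The strongest classification of this kind known to me is Kikot's [12]. He takes $\psi$ to be a conjunction of relational atoms, viewed as a graph on the variables. He assumes that every variable is reachable from $x$ and that no atom is redundant. There are two cases.

- If every undirected cycle passes through $x$, then one generalised Sahlqvist formula defines $\theta$ and axiomatises $L_\theta$.
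- Otherwise $\theta$ is not modally definable and $\operatorname{Fr}L_\theta$ is not elementary. Every axiomatisation of $L_\theta$ then contains infinitely many variables and infinitely many non-canonical formulas.

In [12, §9] he asks whether Δ-elementarity can be added to this dichotomy, and how far the dichotomy extends. It does not cover all elementarily generated logics [8].

### New results

A formula $\varphi$ is *canonical* if it is valid in the canonical frame of $\mathbf K+\varphi$. It is *d-persistent* if its validity passes from descriptive frames to their underlying Kripke frames. Every d-persistent formula is canonical.

**Theorem 1.** Let $\theta$ be any positive ∀∃\* sentence, let $L=L_\theta$, and let $\mathcal C$ be the class of generated subframes of models of $\theta$. The following are equivalent.

1. $L$ is axiomatised by one d-persistent formula.
2. $L$ is finitely axiomatisable.
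3. $L$ is axiomatisable using finitely many variables.
4. $L$ is axiomatisable by canonical formulas.
5. $L=\mathbf K+\Sigma+\Gamma$ for a set $\Sigma$ of canonical formulas and a set $\Gamma$ using finitely many variables.
6. $\mathcal C$ is defined by one modal formula.
7. $\operatorname{Fr}L=\mathcal C$.
8. $\operatorname{Fr}L$ is elementary.
9. $\operatorname{Fr}L$ is Δ-elementary.
10. $\operatorname{Fr}L$ is closed under ultrapowers.

Call $\theta$ *tame* if these conditions hold. The theorem allows disjunction and equality, and assumes neither reachability nor minimality. For Kikot's sentences, $\mathcal C$ is just the class of models of $\theta$. Conditions (5), (9) and (10) are new even there, and (9) answers his first question.

**Theorem 2.** Tameness of a positive ∀∃\* sentence is coNEXPTIME-complete, with $\Lambda$ part of the input.

Disjunction produces logics that belong to neither of Kikot's two types.

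**Theorem 3.**
(a) If $\theta$ is tame and disjunction-free, then $L_\theta$ is axiomatised by one generalised Sahlqvist formula.
(b) There is a tame $\theta$ such that no set of generalised Sahlqvist formulas axiomatises $L_\theta$.

Finally, Theorem 1 is optimal among prefix classes of positive sentences.

**Theorem 4.** For each quantifier prefix not of the form $\exists^n$ or $\forall\exists^n$, there is a positive sentence with that prefix whose logic satisfies (4) and (9) but not (2). There is also such a sentence consisting of $\forall x$, restricted universal quantifiers, and an existential conjunctive formula.

The last class is one of the extensions suggested in [12, §9].

### Method

With disjunction, different points can satisfy different disjuncts, and the witnesses for one point can help to satisfy the condition at another. We colour the variables by finite models recording these choices. This gives a finite criterion (★).

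If (★) holds, a homomorphism duality yields a single axiom. This replaces Sahlqvist's theorem, which is unavailable by Theorem 3(b). If (★) fails, we extract a minimal coloured obstruction. To it we apply a version of Kikot's pseudoproduct construction and the inverse-limit method of [10, 6].

## 2. Preliminaries

We use standard modal model theory [3]. A Kripke frame is identified with its *full* general frame, in which all sets are admissible. A descriptive frame is a Stone space, its admissible sets are the clopen sets, and its relations are closed.

A *graph* is a nonempty set with a symmetric relation, with loops allowed. $K_m$ is the loopless complete graph on $m$ vertices. We use two published results.

**Fact A** [10, Theorem 2.3]. For each $s\ge2$ there are finite graphs $H_0,H_1,\dots$ of chromatic number $s$, with surjective bounded morphisms $H_{i+1}\to H_i$, such that $H_i$ has no odd cycle of length at most $i$.

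**Fact B** [5, §1.11; 6, Lemma 4.2]. Let $F_0\leftarrow F_1\leftarrow\cdots$ be surjective bounded morphisms between finite frames. A canonical formula valid in all $F_i$ is valid in the Kripke frame $\varprojlim F_i$.

Here the limit consists of the compatible sequences, with relations defined coordinatewise. Fact B combines two statements. First, the limit carries a descriptive frame with a countable algebra, validating every formula valid in all $F_i$. Second, canonical formulas pass from such a descriptive frame to its underlying frame.

### Diagrams

An *edge* is a triple $(u,\lambda,v)$ with $uR_\lambda v$. The distinguished point of a pointed frame is called its *root*, usually written $o$. Homomorphisms of pointed frames preserve edges and the root, and $A\to B$ means that one exists. A *diagram* is a finite pointed frame. It is *rooted* if every point is reachable from the root by a directed path.

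Fix $\theta=\forall x\exists y_1\dots\exists y_n\psi$ and put $N=n+1$. Pass to disjunctive normal form and eliminate equalities. This gives a finite nonempty set $\mathcal D_0$ of diagrams, each with at most $N$ points, such that $F\models\theta$ iff for every $w\in F$ some $D\in\mathcal D_0$ maps to $(F,w)$.

Let $D^\circ$ be the subframe of $D$ generated by its root, and put $\mathcal D=\{D^\circ:D\in\mathcal D_0\}$. Let $e(x)$ be the positive existential formula such that
$$F\models e(w)\iff D\to(F,w)\text{ for some }D\in\mathcal D.$$

**Lemma 5.** $\mathcal C$ is defined by $\forall x\,e(x)$, and its modal logic is $L$.

*Proof.* A homomorphism $D\to(F,w)$ maps $D^\circ$ into the subframe generated by $w$. So members of $\mathcal C$ satisfy $\forall x\,e(x)$.

Conversely, let $F\models\forall x\,e(x)$. For each $w$ choose $D\in\mathcal D_0$ and a homomorphism $D^\circ\to(F,w)$. Add fresh copies of the points of $D\setminus D^\circ$, with the edges needed to extend this homomorphism to $D$. Give every new point a loop in every relation. The resulting frame satisfies $\theta$, since constant maps work at the new points. All new edges start at new points, so $F$ is a generated subframe.

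The last assertion holds because generated subframes preserve validity. ∎

## 3. Finite quotients and axioms

A *structure* is a pointed frame with finitely many additional unary predicates, which homomorphisms must preserve. A structure $M$ *avoids* a set $\mathcal A$ of structures if no member of $\mathcal A$ maps to $M$. In a quotient $M/\pi$ by a partition, the root and all relations are the images of those of $M$.

**Lemma 6.** Let $M$ be a structure on a Stone space, with all relations and predicates closed. If $M$ avoids a finite set $\mathcal A$ of finite structures, then so does $M/\pi$ for some finite clopen partition $\pi$.

*Proof.* By taking common refinements, we may assume $\mathcal A=\{A\}$. Let $Z_\pi$ be the set of root-preserving maps from $A$ to $M$ that induce homomorphisms to $M/\pi$. These sets are closed in $M^A$ and decrease under refinement.

If $A\to M/\pi$ for all $\pi$, compactness gives $h\in\bigcap_\pi Z_\pi$. Suppose that $h$ sends a tuple in some relation of $A$ outside the corresponding relation of $M$. A product of clopen sets separates the image tuple from that relation. Then $h\notin Z_\pi$ for the partition generated by these sets, which is impossible. So $h$ is a homomorphism, a contradiction. ∎

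Call a structure *acyclic* if its non-root points and the edges between them form a forest when directions are ignored. A loop counts as a cycle, as do two distinct edges with the same endpoints. Edges at the root are unrestricted.

The next lemma is a form of the duality theorem for trees of Nešetřil and Tardif [14]; see [1] for pointed structures. We include a proof.

**Lemma 7.** For every finite set $\mathcal A$ of finite acyclic structures there is $k$ with the following property. Every structure avoiding $\mathcal A$ has a quotient with at most $k$ points that avoids $\mathcal A$.

*Proof.* Let $M$ avoid $\mathcal A$ and have root $w$. Consider triples $(A,S,s)$, where $A\in\mathcal A$, the set $S$ is a connected set of non-root points of $A$, and $s\in S$. Let $A_S$ be the substructure induced on $S\cup\{o\}$. A point $u\in M$ *realises* the triple if some homomorphism $A_S\to M$ sends $s$ to $u$.

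Identify two points of $M$ if they realise the same triples and satisfy the same formulas among
$$X(x),\qquad x=w,\qquad wR_\lambda x,\qquad xR_\lambda w,$$
where $X$ ranges over the unary predicates. The size of the quotient $Q$ is bounded independently of $M$, and $\{w\}$ is a class.

We claim that if $g:A_S\to Q$ is a homomorphism, then every $u\in g(s)$ realises $(A,S,s)$. We use induction on $|S|$. If $S=\{s\}$, there is no loop at $s$, so the listed formulas give the claim.

Otherwise choose an edge between $s$ and some $s'\in S$. Deleting it splits $S$ into connected sets $S_1\ni s$ and $S_2\ni s'$. Its image in $Q$ comes from an edge of $M$ between some $v\in g(s)$ and $v'\in g(s')$. By induction, $v$ realises $(A,S_1,s)$ and $v'$ realises $(A,S_2,s')$. The union of the two homomorphisms shows that $v$ realises $(A,S,s)$. Hence so does $u$, proving the claim.

If $A\to Q$, apply the claim to each component of $A\setminus\{o\}$. Atoms involving only the root hold in $M$ because $\{w\}$ is a class. This gives $A\to M$, a contradiction. ∎

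We next define axioms for $L$, in the spirit of those in [9, 12]. Call a map $c:F\to Q$ a *local homomorphism at $w$* if it preserves every edge whose source is reachable from $w$ in at most $N$ steps. The members of $\mathcal D$ are rooted and have at most $N$ points. So for such a map
$$F\models e(w)\ \Longrightarrow\ Q\models e(c(w)).\tag{3.1}$$

Write $\Box\varphi=\bigwedge_\lambda\Box_\lambda\varphi$ and $\Box^{\le r}\varphi=\bigwedge_{i=0}^r\Box^i\varphi$. For a finite frame $Q$, let $\mathrm{one}_Q$ say that exactly one of the variables $p_b$, $b\in Q$, is true. For $a\in Q$ put
$$\delta_{Q,a}=p_a\wedge\Box^{\le N+1}\mathrm{one}_Q\wedge\Box^{\le N}\bigwedge_{b,\lambda}\Big(p_b\to\Box_\lambda\bigvee_{bR_\lambda b'}p_{b'}\Big).$$
For $k\ge1$, let $\gamma_k$ be the conjunction of all $\neg\delta_{Q,a}$ such that $Q$ has domain contained in $\{1,\dots,k\}$ and $Q\not\models e(a)$. Thus $\gamma_{k+1}$ implies $\gamma_k$.

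**Lemma 8.**
(a) A general frame refutes $\gamma_k$ at $w$ iff it has a local homomorphism $c$ at $w$, with admissible fibres, into a frame $Q$ with $|Q|\le k$ and $Q\not\models e(c(w))$.
(b) $L=\mathbf K+\{\gamma_k:k\ge1\}$.

*Proof.* (a) Given $c$, interpret $p_b$ as $c^{-1}(b)$. Conversely, suppose $\delta_{Q,a}$ holds at $w$. Send each point to the least $b\in Q$ for which $p_b$ holds there, and to $a$ if there is none. This map is as required.

(b) By (a) and (3.1), every $\gamma_k$ is in $L$. If $e(w)$ fails in a descriptive frame, then it fails in a finite clopen quotient by Lemma 6, so some $\gamma_k$ is refuted. Hence the canonical frame of $\mathbf K+\{\gamma_k:k\ge1\}$ belongs to $\mathcal C$. This gives the other inclusion. ∎

## 4. The criterion

Let $B$ be a pointed frame, and let $\sigma$ assign a pointed frame to each non-root point of $B$. Form $B+\sigma$ by attaching at each non-root point $b$ a fresh copy of $\sigma(b)$, whose root is identified with $b$. Call these copies *grafts*. If all grafts belong to $\mathcal C$, then $e$ holds at every non-root point of $B+\sigma$.

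For pointed frames, write $M\preceq_jM'$ if every rooted diagram with at most $j$ points that maps to $M$ also maps to $M'$. This relation is transitive, and $\preceq_0$ always holds. If $M\preceq_NM'$ and $e$ holds at the root of $M$, then $e$ holds at the root of $M'$.

**Lemma 9.** Let $g:B\to(F,w)$ be a homomorphism, and suppose $\sigma(b)\preceq_j(F,g(b))$ for every non-root $b$. Then $B+\sigma\preceq_{j+1}(F,w)$.

*Proof.* Let $I$ be the subframe of $B+\sigma$ induced by the image of a rooted diagram with at most $j+1$ points. Then $I$ is rooted.

Suppose $I$ meets the graft at $b$, and let $I_b$ be the subframe of that graft induced by the points of $I$. A path from $o$ to a point of the graft passes through $b$, and stays in the graft after its last visit to $b$. So $I_b$ is rooted at $b$. It omits $o$, so it has at most $j$ points. Hence $I_b\to(F,g(b))$.

These maps and the restriction of $g$ to $I\cap B$ combine into a homomorphism $I\to(F,w)$. ∎

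We now define a finite supply of grafts, by a truncated version of the database chase. Let $\mathcal T_0$ consist of the one-point frame with all loops. Working up to isomorphism, put
$$\mathcal T_{j+1}=\{D+\sigma:\ D\in\mathcal D,\ \ \sigma:D\setminus\{o\}\to\mathcal T_j\},\qquad\mathcal T=\mathcal T_N.$$

**Lemma 10.** $\mathcal T$ is a finite nonempty set of pointed frames from $\mathcal C$, each with at most $N^N$ points. For every $F\in\mathcal C$ and $w\in F$, some $T\in\mathcal T$ satisfies $T\preceq_N(F,w)$.

*Proof.* By induction, the members of $\mathcal T_j$ lie in $\mathcal C$ and have at most $N^j$ points.

We show by induction that every $w\in F$ has some $T\in\mathcal T_j$ with $T\preceq_j(F,w)$. This is trivial for $j=0$. For the step, take $g:D\to(F,w)$ with $D\in\mathcal D$. Choose $\sigma(d)\in\mathcal T_j$ with $\sigma(d)\preceq_j(F,g(d))$, and apply Lemma 9. ∎

A *coloured frame* is a pointed frame $B$ with a map $\sigma:B\setminus\{o\}\to\mathcal T$. Write $B^+=B+\sigma$. Call $B$ *good* if $B^+\models e(o)$, or equivalently if $B^+\in\mathcal C$. Every colouring of a member of $\mathcal D$ is good.

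A *morphism* of coloured frames is a homomorphism sending non-root points to non-root points of the same colour. A morphism from $A$ to $B$ extends to a homomorphism $A^+\to B^+$. So if $A$ is good, then $B$ is good.

**Lemma 11.** Every good coloured frame $B$ has a good rooted coloured subframe with at most $N$ points.

*Proof.* Let $I$ be the image in $B^+$ of some $D\in\mathcal D$. Let $B_0$ be the subframe of $B$ induced on $I\cap B$. If $I$ meets the graft at $b$, then $b\in I$. Hence $D\to B_0^+$. Deleting the excursions into grafts from paths in $I$ shows that $B_0$ is rooted. ∎

The criterion is the following.

> **(★)** Every colouring of every $D\in\mathcal D$ receives a morphism from a good acyclic coloured frame with at most $N$ points.

In Theorem 1, the implications
$$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(5),\qquad(1)\Rightarrow(4)\Rightarrow(5),\qquad(6)\Rightarrow(7)\Rightarrow(8)\Rightarrow(9)\Rightarrow(10)$$
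are immediate, using Lemma 5. So it suffices to prove that (★) implies (1) and (6), and that the failure of (★) refutes both (5) and (10).

## 5. When the criterion holds

Assume (★). View a coloured frame as a structure with predicates $X_T$, $T\in\mathcal T$, marking the colours. Let $\mathcal A$ be the finite set of good acyclic coloured frames with at most $N$ points. Take $k$ from Lemma 7.

**Proposition 12.** If a full or descriptive frame validates $\gamma_k$, then its underlying frame $F$ belongs to $\mathcal C$.

*Proof.* We prove by induction on $j\le N$ that the sets
$$X_T^j=\{u\in F:T\preceq_j(F,u)\}\qquad(T\in\mathcal T)$$
cover $F$. For $j=N$ this gives $F\models\forall x\,e(x)$. For $j=0$ it is trivial.

In the descriptive case these sets are closed. Indeed, for each diagram $J$ the set $\{u:J\to(F,u)\}$ is a projection of a closed subset of the compact space $F^J$, and $X_T^j$ is an intersection of such sets.

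Assume the statement for some $j<N$, and fix $w\in F$. Let $M$ be $(F,w)$ with $X_T$ interpreted as $X_T^j$.

Suppose that $M$ avoids $\mathcal A$. Then $M$ has a quotient $Q$ that avoids $\mathcal A$ and has at most $k$ classes, all admissible. In the full case this is Lemma 7. In the descriptive case apply Lemma 6 first, and then Lemma 7 to the finite quotient.

By Lemma 8(a), $e$ holds at the root of $Q$. So there is a homomorphism of pointed frames $h:D\to Q$ with $D\in\mathcal D$. The predicates $X_T$ cover $Q$, so we can colour each non-root $d\in D$ by some $T$ with $h(d)\in X_T$. By (★), a member of $\mathcal A$ maps to this coloured diagram, and hence to $Q$. This is a contradiction.

Therefore some $A\in\mathcal A$ maps to $M$. Lemma 9 gives $A^+\preceq_{j+1}(F,w)$. Since $A^+\in\mathcal C$, Lemma 10 gives $T\in\mathcal T$ with $T\preceq_NA^+$. Thus $w\in X_T^{j+1}$. ∎

Since $\gamma_k\in L$, the full case shows that $\gamma_k$ defines $\mathcal C$. This is (6). The descriptive case shows that $\gamma_k$ is d-persistent and that the canonical frame of $\mathbf K+\gamma_k$ lies in $\mathcal C$. Hence $L=\mathbf K+\gamma_k$, which is (1).

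## 6. When the criterion fails

### A minimal obstruction

Fix a coloured $D$ for which (★) fails. Consider the good coloured frames with at most $N$ points that have a morphism to $D$. They include $D$, and there are finitely many up to isomorphism. Preorder them by the existence of morphisms. Choose a minimal equivalence class, and a member $B$ of it with the fewest points. Then $B$ has three properties.

**(B1)** *If a good coloured frame $B'$, possibly infinite, has a morphism to $B$, then $B$ has a morphism to $B'$.* This follows from Lemma 11 and minimality.

**(B2)** *Every morphism from $B$ to itself is an automorphism.* Its image induces a good coloured frame equivalent to $B$. So it is a permutation, and some power of it is the identity.

**(B3)** *$B$ is not acyclic.* This holds by the choice of $D$.

Choose an edge $\varepsilon=(a,\lambda,b)$ on a cycle avoiding the root. Then $a$ and $b$ are joined by an undirected path, possibly of length zero, that avoids both $o$ and $\varepsilon$.

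For a graph $G$, define a coloured frame $B[G]$, following the pseudoproducts of [12]. Its points are $o$ and the pairs $(x,v)$ with $x\in B\setminus\{o\}$ and $v\in G$. The pair $(x,v)$ has the colour of $x$. With the convention $(o,v)=o$, the edges are:

- $((x,v),\mu,(y,v))$, for every edge $(x,\mu,y)\ne\varepsilon$ of $B$ and every $v\in G$;
- $((a,u),\lambda,(b,v))$, whenever $u$ and $v$ are adjacent in $G$.

Put $F(G)=B[G]^+$. Every non-root point of $F(G)$ satisfies $e$.

**Lemma 13.** $F(G)\models e(o)$ iff $G$ has a loop.

*Proof.* If $v$ has a loop, then $x\mapsto(x,v)$ is a morphism from $B$ to $B[G]$. So $B[G]$ is good.

Conversely, let $B[G]$ be good. The projection $\pi:B[G]\to B$ is a morphism, so (B1) gives a morphism $s:B\to B[G]$. By (B2), $\pi s$ is an automorphism. Replacing $s$ by $s(\pi s)^{-1}$, we may assume that $s(x)=(x,v_x)$ for every non-root $x$.

Each edge other than $\varepsilon$ between non-root points $x,y$ forces $v_x=v_y$. Hence $v_a=v_b$. Preservation of $\varepsilon$ now requires a loop at this vertex. ∎

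Let $P=B^+\setminus\{o\}$ and $t=|P|\ge1$. The domain of $F(G)$ is $\{o\}\cup(P\times G)$. The frame consists of one copy of $(B-\varepsilon)^+$ for each vertex of $G$, all sharing $o$, together with the edges of the second kind above.

A graph homomorphism $f:G\to G'$ induces a homomorphism $F(G)\to F(G')$ by $(x,v)\mapsto(x,f(v))$. If $f$ is a surjective bounded morphism, so is the induced map.

Lemma 13 for $K_1$ shows that $\varepsilon$ is not an edge of $(B-\varepsilon)^+$. So for fixed $x,\mu,y$, the statement $(x,u)R_\mu(y,v)$ is equivalent, uniformly in $G$, to one of "true", "false", "$u=v$" and "$u$ is adjacent to $v$". Since $P$ is finite, it follows that
$$\varprojlim F(G_i)\cong F(\varprojlim G_i),\qquad\prod\nolimits_UF(G_i)\cong F\Big(\prod\nolimits_UG_i\Big)\tag{6.1}$$
for inverse sequences with surjective maps and for ultraproducts.

**Lemma 14.**
(a) If $G$ is $m$-colourable, then $F(G)\not\models\gamma_{mt+1}$.
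(b) If $G$ is not $k^t$-colourable, then $F(G)\models\gamma_k$.
(c) If $G$ has a connected component $K_m$ with $m>2^{\ell t}$, then $F(G)$ validates every formula of $L$ with at most $\ell$ variables.

*Proof.* (a) There is a homomorphism $F(G)\to F(K_m)$. The target has $mt+1$ points and refutes $e(o)$ by Lemma 13. Apply Lemma 8(a).

(b) By (3.1), only the root needs attention. Let $c:F(G)\to Q$ be a local homomorphism at $o$, with $|Q|\le k$. The map $v\mapsto c(\cdot,v)\in Q^P$ is not a proper colouring of $G$. So there are adjacent $u,v$ with $c(x,u)=c(x,v)$ for all $x\in B^+$. Call this common value $c'(x)$.

For every edge $(x,\mu,y)$ of $B^+$ and every $z\in\{u,v\}$, there is $z'\in\{u,v\}$ with $(x,z')R_\mu(y,z)$. By induction on path length, if $x$ is within $N$ steps of $o$ in $B^+$, then both $(x,u)$ and $(x,v)$ are within $N$ steps of $o$ in $F(G)$. These two facts show that $c':B^+\to Q$ is a local homomorphism at $o$. Since $B$ is good, $Q\models e(c(o))$. Apply Lemma 8(a).

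(c) Given a valuation of $\ell$ variables, there are distinct vertices $u,v$ in the component such that $(x,u)$ and $(x,v)$ agree on these variables for all $x\in P$. Identifying $u$ and $v$ is a surjective bounded morphism onto a graph $G'$ with a loop. The valuation factors through the induced bounded morphism $F(G)\to F(G')$. By Lemma 13, $F(G')\in\mathcal C$, so every formula of $L$ in these variables is true everywhere. ∎

### Condition (5) fails

Suppose that $L=\mathbf K+\Sigma+\Gamma$, where $\Sigma$ consists of canonical formulas and $\Gamma$ uses $\ell$ variables. Put $m=2^{\ell t}+1$. Choose a finite $\Sigma_0\subseteq\Sigma$ with
$$\gamma_{mt+1}\in\mathbf K+\Sigma_0+\Gamma.$$
By Lemma 8(b), $\Sigma_0\subseteq\mathbf K+\gamma_k$ for some $k$.

Take the graphs $H_i$ of Fact A for $s=k^t+1$. Put $G_i=H_i\sqcup K_m$, extending the connecting maps by the identity on $K_m$. Let
$$G=\varprojlim G_i=(\varprojlim H_i)\sqcup K_m.$$

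By Lemma 14(b), every $F(G_i)$ validates $\gamma_k$, and hence $\Sigma_0$. By Fact B and (6.1), $F(G)\models\Sigma_0$. By Lemma 14(c), $F(G)\models\Gamma$. Therefore $F(G)\models\gamma_{mt+1}$.

An odd cycle in $\varprojlim H_i$ would project to an odd closed walk of the same length in every $H_i$. This is impossible for large $i$. So $\varprojlim H_i$ is 2-colourable and $G$ is $m$-colourable, contradicting Lemma 14(a).

### Condition (10) fails

For each $i$, let $G_i$ be the disjoint union, over all $s\ge2$, of the graphs $H_i$ supplied by Fact A. Then $G_i$ is not finitely colourable and has no odd cycle of length at most $i$. By Lemmas 14(b) and 8(b), the disjoint union $Y=\bigsqcup_iF(G_i)$ validates $L$.

Let $U$ be a non-principal ultrafilter on $\omega$. The graph $\prod_UG_i$ has no odd cycle, so it is 2-colourable. By (6.1) and Lemma 14(a), $\prod_UF(G_i)$ does not validate $L$.

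This ultraproduct is a generated subframe of the ultrapower $Y^\omega/U$: it consists of the classes of sequences whose $i$th term lies in $F(G_i)$. So $Y^\omega/U$ does not validate $L$.

This completes the proof of Theorem 1, and shows that tameness is equivalent to (★). ∎

## 7. Complexity: proof of Theorem 2

**Upper bound.** The set $\mathcal D$ is computable in exponential time. To certify that (★) fails, guess $D\in\mathcal D$ and a colouring of it. This means guessing fewer than $N$ members of $\mathcal T$, together with their recursive constructions. These have exponential size.

Enumerate the acyclic diagrams $A$ with at most $N$ points, and the homomorphisms $A\to D$ that send only the root to the root. There are exponentially many, and each homomorphism determines a colouring of $A$. Verify that none of these coloured frames is good. Since $|A^+|\le N^{N+1}$, trying all maps from members of $\mathcal D$ into $A^+$ takes exponential time. So non-tameness is in NEXPTIME.

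**Lower bound.** We use the following NEXPTIME-complete problem (see [4]). The input is a finite set $\Theta$ of tiles, horizontal and vertical compatibility relations, a tile $s_0$, and $n\ge1$ in unary. The question is whether the $2^n\times2^n$ square has a tiling with $s_0$ at the origin. We may assume $|\Theta|\ge2$.

Use relations $R_0$, $R_1$, $S$, and $R_s$ for $s\in\Theta$. Let $b(x)$ say that $x$ has an $R_0$-successor, an $R_1$-successor, and an $R_s$-successor for some tile $s$. Code the cells by words $\alpha\in\{0,1\}^{2n}$. Say that $x$ *shows $s$ at $\alpha$* if a path with labels $\alpha_1,\dots,\alpha_{2n},s$ starts at $x$.

A *violation* is a tuple $(\alpha,s,\alpha',s')$ such that either the cells are neighbours and the tiles are incompatible, or $\alpha$ is the origin and $s\ne s_0$. Violations are described by a polynomial-size formula $\nu$, built with $\wedge,\vee$ from statements specifying one bit or one tile.

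Let $q(x)$ assert that there are two paths from $x$ satisfying $\nu$, each consisting of $2n$ steps in $R_0\cup R_1$ followed by one step in $\bigcup_{s\in\Theta}R_s$. Here each statement of $\nu$ is replaced by the atom giving the corresponding step the corresponding label. So $q$ is positive existential and of polynomial size. It holds at $x$ if $x$ shows a violation. The converse is true when each step of each such path has just one eligible label.

Let $\theta$ be the prenex form of
$$\forall x\,\Big(b(x)\wedge\big(q(x)\vee\exists y\,(xSy\wedge ySy)\big)\Big).$$
All witnesses are reachable from $x$, so $\mathcal C$ is the class of models of $\theta$.

Suppose there is no tiling. In a model of $\forall x\,b(x)$, each point shows a tile at every cell, and therefore shows a violation. So $\theta$ is equivalent to $\forall x\,b(x)$. This is defined by $\Diamond_0\top\wedge\Diamond_1\top\wedge\bigvee_{s\in\Theta}\Diamond_s\top$, so $\theta$ is tame.

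Suppose there is a tiling $\tau$. Start with the binary $R_0,R_1$-tree of depth $2n$ with root $w$. Add a point $*$ with all loops, an infinite set $Z$, and the following edges:

- from each leaf $\alpha$ to $*$, edges labelled $0$, $1$ and $\tau(\alpha)$;
- from each other tree node to $*$, an edge labelled $s_0$;
- from each tree node except $w$ to $*$, an $S$-edge;
- from each point of $Z$ to $*$, edges with all labels;
- $S$-edges from $w$ to all points of $Z$, and between all distinct points of $Z$.

The resulting frame $F$ satisfies the condition of $\theta$ at every point except $w$, where it fails. Under any valuation of finitely many variables, two points of $Z$ agree. Identifying them is a bounded morphism onto a model of $\theta$, and it respects the valuation. Hence $F\in\operatorname{Fr}L_\theta\setminus\mathcal C$, and $\theta$ is not tame. ∎

## 8. Sahlqvist axioms: proof of Theorem 3

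We recall the definition from [7], in the form given in [8].

- *Boxed formulas* are generated by $\beta::=p\mid\Box_\lambda\beta\mid\chi\to\beta$, with $\chi$ positive. The final variable $p$ is the *head*, and it *depends* on the variables of the formulas $\chi$.
- An *antecedent* is built from boxed formulas, negative formulas and constants using $\wedge,\vee,\Diamond_\lambda$. Its dependency relation must be acyclic.
- A *generalised Sahlqvist formula* is built from implications "antecedent $\to$ positive formula" using boxes, conjunctions, and disjunctions of formulas without common variables.

Such formulas are canonical [7].

**Part (a).** Here $\mathcal D=\{D\}$, so $\mathcal T=\{T\}$ is also a singleton. By (★) and Lemma 11, some good rooted acyclic $A$ has a morphism to $D$. So if $F\in\mathcal C$, then $A\to(F,w)$ for every $w$.

Conversely, suppose $A\to(F,w)$ for every $w$. If $j<N$ and $T\preceq_j(F,u)$ for all $u$, then Lemmas 9 and 10 give
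$$T\preceq_NA^+\preceq_{j+1}(F,w)$$
for all $w$. By induction, $T\preceq_N(F,w)$ for all $w$, so $F\in\mathcal C$.

Kikot and Zolin [13, Theorem 4.3] proved that, for a rooted acyclic diagram $A$, the condition $A\to(F,w)$ is locally defined by a generalised Sahlqvist formula. This formula defines $\mathcal C$. Being canonical, it axiomatises $L$.

**Part (b).** Use three relations $R_0,R_1,R_2$. Let $\theta$ say that every $x$ satisfies both $xR_1x\vee xR_2x$ and
$$\exists y\exists z\,\Big(xR_0y\wedge xR_0z\wedge\big((yR_1z\wedge yR_2y\wedge zR_2z)\vee(yR_2z\wedge yR_1y\wedge zR_1z)\big)\Big).\tag{8.1}$$
Put $\rho_i=p_i\to\Diamond_ip_i$. We claim that $\theta$ is defined by
$$(\rho_1\vee\rho_2)\wedge\Diamond_0(\rho_1\wedge\rho_2).$$

The first conjunct defines $\forall x\,(xR_1x\vee xR_2x)$. Assume this condition.

Suppose (8.1) holds at $x$, say with $yR_1z$ and both points $R_2$-reflexive. Then $\rho_2$ holds at both points. If $\rho_1$ fails at $z$, then $p_1$ holds at $z$, so $\rho_1$ holds at $y$. Thus the second conjunct holds at $x$.

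Suppose (8.1) fails at $x$. Make $p_1$ true exactly at the $R_2$-reflexive points of $R_0[x]$, and $p_2$ exactly at its $R_1$-reflexive points. Every point of $R_0[x]$ then refutes $\rho_1$ or $\rho_2$.

This proves the claim. So $\theta$ is tame, and $\operatorname{Fr}L_\theta$ is its class of models.

Now define a frame $F$ on $\mathbb Z\cup\{w,*\}$.

- $R_0$ joins $w$ to every integer, and joins every integer and $*$ to $*$.
- Both $R_1$ and $R_2$ contain all pairs $(n,n+1)$ and the loops at $w$ and $*$.
- In addition, the even integers have $R_1$-loops and the odd integers have $R_2$-loops.

Then (8.1) fails at $w$, so $F\not\models L_\theta$.

The finite and cofinite subsets of $F$ are closed under images and preimages of all three relations. They therefore define a general frame $\mathcal F$. The ultrafilter frame of its algebra adds one point $\infty$ to $F$, and
$$wR_0\infty,\qquad\infty R_0{*},\qquad\infty R_1\infty,\qquad\infty R_2\infty.$$
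This frame satisfies $\theta$. Hence $\mathcal F\models L_\theta$.

It remains to show that every generalised Sahlqvist formula valid in $\mathcal F$ is valid in $F$. We use the standard minimal-valuation argument.

Let a valuation $V$ on $F$ refute such a formula. Choose witnesses for the failure of its outer boxes and conjunctions, and for the truth of the diamonds and disjunctions in its antecedents. We obtain finitely many requirements, each saying that a boxed or negative formula holds at a specified point. The valuation $V$ meets them, and every valuation meeting them refutes the formula. Their dependency relation is acyclic, since distinct implications involved have no common variables.

Define $V_0(p)$ by recursion along dependency. It is the union of the sets $m(\beta,\{u\})$ over all requirements "$\beta$ holds at $u$" with head $p$, where
$$m(p,X)=X,\qquad m(\Box_\lambda\beta,X)=m(\beta,R_\lambda[X]),\qquad m(\chi\to\beta,X)=m(\beta,X\cap V_0(\chi)).$$
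The valuation $V_0$ is admissible in $\mathcal F$ and meets the boxed requirements. Since each $\chi$ is positive, induction gives $V_0(p)\subseteq V(p)$ for all $p$. So $V_0$ also meets the negative requirements, and it refutes the formula in $\mathcal F$.

Thus $F$ validates all generalised Sahlqvist formulas in $L_\theta$, but not $L_\theta$ itself. ∎

## 9. Limits of the dichotomy: proof of Theorem 4

For each of three sentences, we axiomatise the logic by Sahlqvist formulas $\alpha_n$, $n\ge1$. This gives (4) and (9). We also give frames validating $\alpha_1,\dots,\alpha_n$ but not $\alpha_{n+1}$, which refutes (2).

Soundness will be clear in each case. For completeness, it suffices to check that the point-generated subframes of the canonical frame satisfy the sentence. By Sahlqvist's theorem, that frame validates all $\alpha_n$.

**Prefix ∀∀.** Take $\forall x\forall y\,(xRx\vee yRy\vee x=y)$, and
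$$\alpha_n=\Diamond^{\le n}(r\wedge\Box p\wedge\neg p)\wedge\Diamond^{\le n}(\neg r\wedge\Box q\wedge\neg q)\to\bot.$$
This formula says that at most one irreflexive point lies within $n$ steps of any given point. Completeness follows. The path $0\to1\to\dots\to n+1$, with loops at $1,\dots,n$, validates $\alpha_1,\dots,\alpha_n$ but not $\alpha_{n+1}$.

**Prefix ∃∀.** Take $\exists y\forall x\,xRy$, and
$$\alpha_n=\bigwedge_{i=1}^n\Diamond^{\le n}\Box p_i\to\Diamond\bigwedge_{i=1}^np_i.$$
This says that any point $w$, together with any $n$ points within $n$ steps of $w$, has a common successor. In the canonical frame, the closed sets $R[u]$ with $u$ reachable from $w$ therefore have the finite intersection property. By compactness they have a common point, which gives completeness. The frame $K_{n+2}$ validates $\alpha_1,\dots,\alpha_n$ but not $\alpha_{n+1}$.

Every prefix other than $\exists^n$ and $\forall\exists^n$ contains ∀∀ or ∃∀. Adding dummy quantifiers proves the first assertion of the theorem.

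**Restricted universal quantifiers.** Take
$$\forall x\,(\forall y\in R_1[x])\,(\forall z\in R_1[y])\,\exists u\,(xR_1z\wedge xR_0u\wedge uR_1u).$$
Put $\eta_0=p$ and $\eta_{n+1}=p\wedge\Diamond_1\eta_n$, and let
$$\alpha_n=(\Diamond_1\Diamond_1p\to\Diamond_1p)\wedge(\Diamond_1\Diamond_1\top\wedge\Box_0p\to\Diamond_0\eta_n).$$
This says that $R_1$ is transitive, and that $R_0[x]$ contains an $R_1$-walk of length $n$ whenever $x$ satisfies $\Diamond_1\Diamond_1\top$.

Let $x$ be such a point of the canonical frame. If $R_0[x]$ had no $R_1$-reflexive point, compactness would give a finite cover of it by clopen sets containing no $R_1$-edge. A long enough walk would visit one of these sets twice, contradicting transitivity. This proves completeness.

For $n\ge2$, take the frame $\{0,\dots,n\}$ with $R_0$ universal and $R_1$ the strict order. It validates $\alpha_1,\dots,\alpha_n$ but not $\alpha_{n+1}$. ∎
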